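\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}
{\bfseries Charmonium polarization generated by a spin-blind quark--gluon plasma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that a quark--gluon plasma polarizes $J/\psi$ even if it does not act on the spins of the charmed quarks. The plasma aligns the orbital motion in $P$-wave states, and the decays $\chi_c\to J/\psi\,\gamma$ turn this alignment into polarization, with no suppression by the quark mass. The orbital widths due to scattering are proved to differ by at most a factor of 3, whatever the anisotropy of the medium. This leads to sharp bounds on the polarization. For a pair moving through a weakly coupled plasma, the sign of the effect is established at all velocities and for arbitrary fine structure. Its size is found in closed form to logarithmic accuracy. The $J/\psi$ from surviving $\chi_c$ are polarized longitudinally, and those from regenerated $\chi_c$ transversely.
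\end{abstract}

{\bf 1.} The ALICE Collaboration has measured $J/\psi$ polarization in Pb--Pb collisions at the LHC. It is close to zero in the helicity and Collins--Soper frames \cite{A1}, and transverse at low $p_t$ with respect to the normal to the event plane \cite{A2}. The measured quantity is the coefficient $\alpha$ in the lepton distribution $1+\alpha\cos^2\theta$, where $\theta$ is counted from an axis ${\bf e}$ in the $J/\psi$ rest frame. If $\rho_{00}$ is the probability of zero spin projection on this axis, then
\begin{equation}
\alpha=-\frac{9\Delta}{4+3\Delta},\qquad \Delta=\rho_{00}-\frac13 .
\end{equation}

Ioffe and Kharzeev proposed $\alpha$ as a signature of the plasma and estimated $\alpha\simeq0.35$--$0.4$ \cite{Ioffe}. They carried over the perturbative result for hadron collisions, where $\chi_2$ is made by two gluons moving along the beam. Thermalized gluons have no such direction. The product of two Boltzmann factors depends only on the total momentum, so their fusion gives an unpolarized $\chi_2$.

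Recent calculations of the polarization created by the plasma itself deal with the $S$-wave state. The spin-independent chromoelectric interaction does not polarize this state, and the effect is attributed to chromomagnetic and spin-orbit couplings \cite{YY,CL,LL,BFMP}. The corresponding rates are smaller than the chromoelectric one by $1/(mr)^2$, where $m$ is the quark mass and $r$ is the size of the state. The open-system treatment of Ref.~\cite{BFMP} finds an almost vanishing polarization of $\Upsilon(1S)$ and leaves feed-down aside. A shear-induced $D$-wave admixture in $J/\psi$ gives an alignment of order $10^{-3}$ \cite{YL}.

We show here that the leading term of the heavy quark expansion does not vanish, and that it comes from feed-down. Several ingredients are known. An anisotropic plasma splits the $P$ levels and can polarize them \cite{DGMS}. The gluo-dissociation widths of moving Coulomb states depend on $L_z$ \cite{EGMS}. The transfer of orbital alignment to spin after a spin-blind collision is the Percival--Seaton mechanism of atomic physics \cite{PS}; for heavy hadrons see \cite{FP}. The removal of $\chi_c$ that were already polarized at production changes $\alpha$ \cite{Gupta,FS}, but this is a different effect. To our knowledge, the following results are new:
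\begin{itemize}
\item the inequality (\ref{cone}) for the orbital widths, and the bounds (\ref{sharp})--(\ref{robust}) on the polarization;
\item the sign (\ref{sign}) of the width splitting at all velocities, and the sign (\ref{signD}) of the polarization;
\item the expression (\ref{main}) for $\alpha$, with the function (\ref{eps}).
\end{itemize}

Throughout, the plasma is taken to act only on the colour and the orbital motion of the pair. The pairs are initially unpolarized, so that all the polarization considered is made by the plasma. Polarization inherited from hard production is not included.

\bigskip
{\bf 2.} Let $N$ be the $9\times9$ density matrix of the $^3P$ pairs leaving the plasma, normalized to their number. Denote by $N_{JM}$ its diagonal elements in the basis $|J,M\rangle$ quantized along ${\bf e}$, averaged over the sign of $M$. The $\chi_{cJ}$ levels are separated by much more than their natural widths, so they decay incoherently.

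We treat the decays as $E1$ transitions without recoil; higher multipoles are discussed in \cite{FLSW}. The spin is then a spectator. After summation over the photon, the state $|J,M\rangle$ gives a $J/\psi$ with zero projection with probability $\langle 1M,10|JM\rangle^2$. This equals $1/3$ for $J=0$. It equals $0,\,1/2$ for $J=1$, $|M|=0,1$, and $2/3,\,1/2,\,0$ for $J=2$, $|M|=0,1,2$. Direct $J/\psi$ and those from $\psi'$ remain unpolarized. Hence
\begin{equation}
N_\psi\,\Delta=\frac{B_1}{3}\,(N_{11}-N_{10})+\frac{B_2}{3}\,(N_{21}+N_{20}-2N_{22}),
\label{A}
\end{equation}
where $N_\psi$ is the total number of $J/\psi$ and $B_J$ are the radiative branching ratios.

Suppose first that the fine structure has no time to act inside the plasma. The spins then stay random, and $N\propto\sigma\otimes1$ with an orbital density matrix $\sigma$ of unit trace. Let $\sigma_0$ be the probability of ${\bf L}\cdot{\bf e}=0$, and put $\sigma_1=(1-\sigma_0)/2$. Up to a common factor,
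\[
N_{22}=N_{10}=\sigma_1,\qquad N_{21}=N_{11}=\frac{\sigma_0+\sigma_1}{2},\qquad N_{20}=\frac{2\sigma_0+\sigma_1}{3},
\]
and level $J$ has population $(2J+1)/3$. Substitution in (\ref{A}) gives
\begin{equation}
\Delta=\left(\frac{f_1}{4}+\frac{7f_2}{20}\right)\left(\sigma_0-\frac13\right),
\label{transfer}
\end{equation}
where $f_J$ is the fraction of the observed $J/\psi$ coming from $\chi_{cJ}$. The same coefficients occur in gluon fragmentation, where the spin is aligned and the orbit is random \cite{CWT}.

No weak coupling was used in (\ref{transfer}). The spin-orbit force is needed for the transfer, but it has the whole lifetime of $\chi_c$ in which to act, and its strength has dropped out. It remains to find how the plasma aligns the orbit.

\bigskip
{\bf 3.} We work in the rest frame of the pair. The $P$ level is assumed to be narrow compared with its distance from other levels. Its widths are then computed with the wave functions $\psi_i=r_i\,\phi(r)$ of a central potential, and form a $3\times3$ matrix $\Gamma_{ij}$.

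Consider dissociation by scattering on the plasma constituents, with the binding energy neglected. The singlet--octet amplitude is proportional to $\sin({\bf q}\cdot{\bf r}/2)$, and \cite{Laine}
\begin{equation}
\Gamma_{ij}=2g^2C_F\int\frac{d^3q}{(2\pi)^3}\,D({\bf q})\,\langle i|1-\cos{\bf q}\cdot{\bf r}|j\rangle .
\label{width}
\end{equation}
Here $D\ge0$ is the correlator of $A_0$ at zero frequency. For a small pair in a plasma of any coupling, the width operator is a positive quadratic form in ${\bf r}$, given by a chromoelectric correlator \cite{BESV}. Such a form is a limiting case of (\ref{width}), so the argument below covers it too.

At fixed ${\bf q}$ and $x=qr$, the angular matrix element in (\ref{width}) has one eigenvalue along ${\bf q}$ and two across it:
\begin{equation}
\varphi_\parallel=3\int_0^1\!c^2(1-\cos xc)\,dc,\qquad
\varphi_\perp=\frac32\int_0^1\!(1-c^2)(1-\cos xc)\,dc .
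\label{phi}
\end{equation}
Let us show that each is at least one fifth of the trace $\varphi_\parallel+2\varphi_\perp$. This amounts to the non-negativity of
\begin{align*}
I_1&=\int_0^1(3-5c^2)(1-\cos xc)\,dc=\frac43+\frac{2\sin x}{x}+\frac{10\cos x}{x^2}-\frac{10\sin x}{x^3},\\
I_2&=\int_0^1(5c^2-1)(1-\cos xc)\,dc=\frac23-\Big(\frac4x-\frac{10}{x^3}\Big)\sin x-\frac{10\cos x}{x^2}.
\end{align*}

For $x\le2\pi$ the function $(1-\cos xc)/c^2$ decreases with $c$. The weight $c^2(3-5c^2)$ has zero integral and changes sign once, from plus to minus. Thus $I_1\ge0$. For $x\ge2\pi$ we have $I_1\ge4/3-2/x-10/x^2-10/x^3>0$.

For $x\le\pi$ the function $1-\cos xc$ increases with $c$. The weight $5c^2-1$ has positive integral and changes sign once, from minus to plus. Thus $I_2\ge0$. For $\pi\le x\le2\pi$ the sine term is non-negative, and the cosine term is negative only at $x>3\pi/2$, where $10/x^2<2/3$. For $x\ge2\pi$ the squared amplitude of the oscillating part is $16/x^2+20/x^4+100/x^6<4/9$. So $I_2\ge0$ everywhere.

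Integrating over $r$ and ${\bf q}$ with positive weights, we obtain the matrix inequality
\begin{equation}
\tfrac15\,\tr\Gamma\ \le\ \Gamma\ \le\ \tfrac35\,\tr\Gamma .
\label{cone}
\end{equation}
The upper bound follows from the lower one. The result holds for any radial wave function and any anisotropy of the medium. It cannot be improved: at small $x$ one has $\varphi_\parallel=3x^2/10$ and $\varphi_\perp=x^2/10$, so that
\begin{equation}
\Gamma_{ij}\propto\delta_{ij}+2\,\overline{\hat q_i\hat q_j},
\label{dipole}
\end{equation}
where the average is taken with weight $q^2D$. Transfers along an axis give widths in the ratio $1:1:3$. Transfers distributed uniformly across an axis give $1:2:2$.

The other dissociation mechanism is the absorption of a real gluon. In the dipole approximation it leads to the $S$- and $D$-wave octet continuum. Let $d_S$ and $d_D$ be the radial dipole integrals, and let $K_{ij}(\omega)\propto\int d\Omega\,(\delta_{ij}-\hat k_i\hat k_j)\,n_g({\bf k})$, where $n_g$ is the gluon distribution. The angular integration gives
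\begin{equation}
\Gamma=\int d\omega\left[\frac{d_S^2}{3}\,K+\frac{d_D^2}{15}\,(K+3\,\tr K)\right].
\label{gluo}
\end{equation}
This contribution also obeys (\ref{cone}) if $d_D^2\ge d_S^2$.

\bigskip
{\bf 4.} Let the pair now move with velocity $v$ through a weakly coupled plasma in equilibrium at temperature $T$. Put $\gamma=(1-v^2)^{-1/2}$. Denote by $\Gamma_\parallel$ and $\Gamma_\perp$ the widths for $L_z=0$ and $L_z=\pm1$, with $z$ along the velocity. From now on $c$ is the cosine of the angle between the gluon momentum and this axis, and $P_2(c)=(3c^2-1)/2$.

For gluo-dissociation, $n_g=[\exp(\gamma\omega(1-vc)/T)-1]^{-1}$ is strictly convex in $c$. Therefore
\[
K_{xx}-K_{zz}\propto\int_{-1}^1P_2\,n_g\,dc=\frac18\int_{-1}^1(1-c^2)^2\,\frac{d^2n_g}{dc^2}\,dc>0,
\]
and (\ref{gluo}) gives $\Gamma_\perp>\Gamma_\parallel$ for any wave function and binding energy.

For scattering, (\ref{phi}) gives $\varphi_\parallel-\varphi_\perp=3j_2(x)$, where $j_2$ is the spherical Bessel function. Hence
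\begin{equation}
\Gamma_\perp-\Gamma_\parallel=-6g^2C_F\int\frac{d^3q}{(2\pi)^3}\,\langle j_2(qr)\rangle\,P_2(c)\,D({\bf q}).
\label{split}
\end{equation}
We show that $\langle j_2(qr)\rangle\ge0$, and then that the angular integral is negative at every $q$.

Take a potential such that $dV/d(r^2)$ is a completely monotone function of $r^2$. This class contains $-1/r$, $r$, $r^2$, $-e^{-\mu r}/r$, $1-e^{-\mu r}$ and their positive combinations. In particular, it contains the Cornell and screened Cornell potentials. For such $V$ and $\lambda>0$, the function $e^{-\lambda V}$ is completely monotone in $r^2$. By Bernstein's theorem it is a positive superposition of Gaussians $e^{-\beta r^2}$ \cite{Feller}.

Consider the positive superpositions of the functions $r_ie^{-\beta r^2}$. This set is preserved by multiplication by $e^{-\lambda V}$, and also by free evolution in imaginary time. We now use the Trotter formula, as Brascamp and Lieb did for log-concavity \cite{BL}. The full imaginary-time evolution preserves the $L^2$ closure of the set, and at large times it projects on the lowest $P$ state. This state therefore belongs to the closure. A Coulomb singularity is handled by replacing $r^2$ with $r^2+r_0^2$ and letting $r_0\to0$. Since $j_2$ is bounded and
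\[
\int_0^\infty r^4e^{-\beta r^2}j_2(qr)\,dr=\frac{\sqrt\pi\,q^2}{16\,\beta^{7/2}}\,e^{-q^2/4\beta}>0,
\]
we get $\langle j_2(qr)\rangle\ge0$ for the lowest $P$ state. At small $q$ the inequality is strict.

For $D$ we use the hard thermal loop approximation. It is the complete leading order for $rT\gg1$ and has logarithmic accuracy otherwise. The function $D$ is even in $c$, so let $c\ge0$ and define
\[
v=\tanh Y,\quad \sinh\eta=c\sinh Y,\quad u=\tanh\eta,\quad a=1-\eta u,\quad b=\frac{\pi u}{2}.
\]
In the plasma frame the exchanged gluon has frequency $\omega=q\sinh\eta$ and wave number $k=q\cosh\eta$. The quark current is $\gamma(1,{\bf v})$, so
\[
D=\gamma^2\,\frac{T}{\omega}\,\big[\rho_L+(v^2-u^2)\rho_T\big].
\]
The spectral functions are $\rho_L=2|{\rm Im}\,(k^2+\Pi_L)^{-1}|$ and $\rho_T=2|{\rm Im}\,(q^2+\Pi_T)^{-1}|$. In terms of the Debye mass $m_D$, the self-energies are \cite{LB}
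\[
\Pi_L=m_D^2(a+ib),\qquad \Pi_T=\tfrac12m_D^2\big[1-(1-u^2)(a+ib)\big].
\]
Put $\kappa=q^2/m_D^2$ and $X=\kappa\cosh^2\eta+a$. Using $(v^2-u^2)\cosh^2\eta=v^2(1-c^2)$, we find
\begin{equation}
D=\frac{\pi T\gamma^2}{m_D^2\,q}\left[\frac1{F_L}+\frac{2v^2(1-c^2)}{F_T}\right],
\label{D}
\end{equation}
\[
F_L=\cosh\eta\,(X^2+b^2),\qquad F_T=\cosh\eta\,\Big\{\big[(2\kappa+1)\cosh^2\eta-a\big]^2+b^2\Big\}.
\]

On $[0,1]$ the polynomial $P_2$ has zero integral and changes sign once, from minus to plus. Every decreasing function therefore has a negative $P_2$ moment. The square bracket in $F_T$ is non-negative and increases with $\eta$. So $F_T$ increases, and the second term of (\ref{D}) decreases with $c$.

For the first term, differentiation gives
\[
\frac{1}{\sinh\eta}\,\frac{dF_L}{d\eta}=5X^2-2AX+\frac{\pi^2}{4}(2-u^2),\qquad A=3-2\eta u+\frac{2\eta}{\sinh2\eta}.
\]
The right side is positive for all $X$ if $A^2<\frac54\pi^2(2-u^2)$. There are three cases in which its positivity follows at once.
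\begin{itemize}
\item If $A\ge0$, then $A\le4-2u^2$, so $A^2\le8(2-u^2)$.
\item If $A<0$ and $\eta\le13/4$, then $A^2<49/4<5\pi^2/4$.
\item If $A<0$ and $\kappa\ge1/4$, then $X\ge(1+\eta^2)/4+1-\eta>0$, so all three terms are positive.
\end{itemize}
Thus $1/F_L$ decreases on the whole interval unless $\kappa<1/4$ and $Y>13/4$. In that remaining case we estimate the moment directly:
\[
\int_0^1\frac{P_2(c)}{F_L}\,dc=\frac1{2\sinh Y}\int_0^Y\frac{3c^2-1}{X^2+b^2}\,d\eta,\qquad c\le e^{\eta-Y}.
\]
For $\eta\le1$ we have $0<X<1.6$, $b<1.2$ and $3c^2<0.04$. This region contributes less than $-0.24$ to the last integral. The integrand can be positive only for $Y-\eta<\ln\sqrt3$, where $b^2>2.4$. That region contributes less than
\[
\frac1{2.4}\int_0^{\ln\sqrt3}(3e^{-2\zeta}-1)\,d\zeta<0.19 .
\]
The moment is again negative. From (\ref{split}) and the result for gluo-dissociation, we conclude that for the lowest $P$ state
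\begin{equation}
\Gamma_\perp>\Gamma_\parallel\qquad\mbox{for all }0<v<1.
\label{sign}
\end{equation}

When $m_D\ll T$ and $m_Dr\ll1$, the splitting can be found explicitly. The leading logarithm in (\ref{width}) comes from $m_D\ll q\ll\min(T,1/r)$. There (\ref{D}) reduces to
\[
D\propto\frac{h(c)}{q^5},\qquad h(c)=\frac{2+v^2(1-c^2)}{(1+\gamma^2v^2c^2)^{5/2}},
\]
in agreement with Eq.~(34) of \cite{EGMS}. The required integrals, which also enter heavy quark diffusion \cite{MT}, are
\[
\int_0^1h\,dc=\frac2\gamma,\qquad\int_0^1c^2h\,dc=\frac{v-(1-v^2)Y}{\gamma^3v^3}.
\]
By (\ref{dipole}), $\Gamma_\parallel:\Gamma_\perp=(1+2\overline{c^2}):(2-\overline{c^2})$. With $\bar\Gamma=\tr\Gamma/3$ this gives
\begin{equation}
\varepsilon(v)\equiv\frac{\Gamma_\perp-\Gamma_\parallel}{\bar\Gamma}
=\frac35-\frac{9(1-v^2)}{10\,v^3}\Big[v-(1-v^2)\,{\rm artanh}\,v\Big].
\label{eps}
\end{equation}
The quark mass, the coupling, the temperature and the wave function have all cancelled. At small $v$ one has $\varepsilon\simeq12v^2/25$. As $v\to1$, $\varepsilon$ tends to $3/5$ and the widths reach the extreme ratio $1:2:2$.

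\bigskip
{\bf 5.} We now follow the $^3P$ states through the plasma, with the fine structure restored. In the proper time $t$ of the pair, the kinetic equation is
\begin{equation}
\frac{dN}{dt}=-i[H,N]-\frac12\{\Gamma,N\}+n_{\rm eq}\Gamma,\qquad N(t_0)=n_0\cdot1 .
\label{kin}
\end{equation}
Here $\Gamma(t)$ acts on the orbit only. The Hamiltonian $H(t)$ contains the fine structure $\sum_JE_J(t)\,{\cal P}_J$, where ${\cal P}_J$ projects on level $J$, and the orbital mass shifts induced by the medium.

The last term describes regeneration. Its form is fixed by detailed balance, since gain and loss contain the same matrix elements. It assumes that the unbound quarks are unpolarized and in local kinetic equilibrium with the plasma, and that the fine structure is small compared with $T$. The equilibrium population per state, $n_{\rm eq}(t)$, includes the charm fugacity.

Let $U(t)$ be the evolution operator of $H-i\Gamma/2$ from $t$ to the exit time $t_f$, and put $S(t)=UU^\dagger$. Then $dS/dt=U\Gamma U^\dagger$ and $S(t_f)=1$. The solution of (\ref{kin}) is
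\begin{equation}
N=n_0S(t_0)+\int n_{\rm eq}\,dS=n_{\rm eq}(t_f)\cdot1-\int S\,d\nu,
\label{sol}
\end{equation}
\[
d\nu=[n_{\rm eq}(t_0)-n_0]\,\delta(t-t_0)\,dt+dn_{\rm eq}.
\]
We call the pairs \emph{surviving} if $n_{\rm eq}=0$, so that $d\nu\le0$. We call them \emph{regenerated} if $n_0=0$ and $n_{\rm eq}$ does not decrease as the plasma cools, so that $d\nu\ge0$.

The norm of a state changes only through $\Gamma$. Hence, for any $H$,
\begin{equation}
\exp\Big(-\int_t^{t_f}\Gamma_{\max}\,dt'\Big)\le S(t)\le\exp\Big(-\int_t^{t_f}\Gamma_{\min}\,dt'\Big),
\label{norm}
\end{equation}
where $\Gamma_{\max}$ and $\Gamma_{\min}$ are the extreme eigenvalues of $\Gamma$.

Consider first the sign of the polarization. Let the velocity relative to the plasma keep a fixed direction ${\bf e}$, while its magnitude and the temperature vary arbitrarily. The mass shift is then a function of $L_z^2$. The states $|2,\pm2\rangle$ and $|1,0\rangle$ have definite $J$ and $L_z^2=1$. They are therefore eigenstates of $H$ and $\Gamma$ at all times, with width $\Gamma_\perp$.

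By (\ref{sign}) and (\ref{norm}), the elements $S_{22}=S_{10}=\exp(-\int\Gamma_\perp dt')$ are the smallest diagonal elements of $S$. These are exactly the elements that enter (\ref{A}) with a minus sign. From (\ref{sol}) we obtain
\begin{equation}
\alpha\le0\ \ \mbox{for surviving pairs},\qquad\alpha\ge0\ \ \mbox{for regenerated pairs}.
\label{signD}
\end{equation}
This holds to all orders in the anisotropy, for any ratio of fine structure to width, and separately for $\chi_{c1}$ and $\chi_{c2}$.

Next we find the magnitude to first order in the anisotropy, allowing the direction of the velocity to vary. Write $N=n(t)\cdot1+N'$, where $dn/dt=-\bar\Gamma(n-n_{\rm eq})$. The mass shift commutes with the first term. To first order, therefore,
\[
\frac{dN'}{dt}=-i\Big[\sum_JE_J{\cal P}_J,\,N'\Big]-\bar\Gamma N'+(n_{\rm eq}-n)(\Gamma-\bar\Gamma).
\]
The commutator has no diagonal elements in the basis $|J,M\rangle$. The fine structure thus drops out of (\ref{A}), and (\ref{transfer}) applies whatever its size.

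Let $\vartheta$ be the angle between ${\bf e}$ and the relative velocity, seen in the pair frame. The ${\bf ee}$ component of $\Gamma-\bar\Gamma$ is $-\frac23\varepsilon\bar\Gamma P_2(\cos\vartheta)$. Using $\alpha\simeq-9\Delta/4$, we arrive at
\begin{equation}
\alpha=-\left(\frac{f_1}{8}+\frac{7f_2}{40}\right)\int_{t_0}^{t_f}dt\;\varepsilon\,\bar\Gamma\,P_2(\cos\vartheta)\,
\frac{n(t)-n_{\rm eq}(t)}{n(t_f)}\,e^{-\int_t^{t_f}\bar\Gamma dt'} .
\label{main}
\end{equation}
For surviving pairs the product of the last two factors is 1. For constant $v$ and $\vartheta$ the integral is then $\varepsilon(v)P_2(\cos\vartheta)\ln(1/R)$, where $R$ is the survival probability of $\chi_c$. Equation (\ref{main}) contains no inverse power of the quark mass.

Finally we derive bounds which use only (\ref{cone}). The principal axes of $\Gamma$ may now rotate arbitrarily in time, and ${\bf e}$ is any axis. Put $\xi=\exp(-\frac15\int_t^{t_f}\tr\Gamma\,dt')$. Equations (\ref{cone}) and (\ref{norm}) give
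\begin{equation}
\xi^3\le S\le\xi .
\label{xi}
\end{equation}

If the fine structure can be neglected in the plasma, then $S=s\otimes1$. The eigenvalues $p_1\ge p_2\ge p_3$ of $s$ satisfy $p_1\le\xi$, $p_3\ge\xi^3$ and $p_1p_2p_3=\xi^5$. It follows that $p_2+p_3\ge2\sqrt{p_2p_3}\ge2p_1^2$, and that $p_3\ge p_1^3$. For surviving pairs $3R=p_1+p_2+p_3$, so
\[
p_1+2p_1^2\le3R\le p_3+2p_3^{1/3}.
\]
Define the positive numbers $y_\pm$ by $y_++2y_+^2=3R=y_-^3+2y_-$. The diagonal elements of $s$ lie between $y_-^3$ and $y_+$, and hence
\begin{equation}
\frac{y_-^2}{2+y_-^2}\le\sigma_0\le\frac1{1+2y_+}\qquad\mbox{(surviving pairs)}.
\label{sharp}
\end{equation}
The function $y_+(R)$ is concave and $y_-^3(R)$ is convex. So (\ref{sharp}) remains true after averaging over trajectories and events, with $R$ the mean survival probability. The two limits are attained by constant widths in the ratios $1:1:3$ and $1:2:2$.

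For regenerated pairs, $N=\int(1-S)\,d\nu$ with $d\nu\ge0$. The inequality of the means gives
\[
p_1\le(p_1p_2p_3\cdot1\cdot1)^{1/5}\le(p_1+p_2+p_3+2)/5 .
\]
This says that $1-s\ge\frac15\tr(1-s)$, and therefore
\begin{equation}
\frac15\le\sigma_0\le\frac35\qquad\mbox{(regenerated pairs)}.
\label{regen}
\end{equation}
Both limits are approached in an optically thin plasma with widths $1:1:3$, where $\sigma\propto\Gamma$. Through (\ref{transfer}), the inequalities (\ref{sharp}) and (\ref{regen}) are sharp bounds on $\alpha$.

Weaker bounds hold for arbitrary $H$. For surviving pairs, (\ref{xi}) shows that any two $N_{JM}$ differ by at most $n_0(\xi-\xi^3)\le2n_0/3\sqrt3$. For regenerated pairs, $1-\xi\le1-S\le3(1-\xi)$, so no two $N_{JM}$ differ by more than a factor of 3. In the latter case $\rho_{00}\ge1/5$ for $J/\psi$ from $\chi_{c1}$, and $\rho_{00}\ge5/27$ for those from $\chi_{c2}$. With (\ref{A}) we obtain
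\begin{equation}
|\Delta_{\rm surv}|\le\frac{2}{3\sqrt3\,R_\psi}\left(\frac{f_1^0}{9}+\frac{2f_2^0}{15}\right),\qquad
\Delta_{\rm reg}\ge-\frac{2f_1}{15}-\frac{4f_2}{27}.
\label{robust}
\end{equation}
Here $f_J^0$ are the feed-down fractions before the plasma, and $R_\psi$ is the survival probability of inclusive $J/\psi$.

\bigskip
{\bf 6.} Let us estimate the size of the effect. Take constant $v$, choose ${\bf e}$ along the velocity, and neglect the fine structure in the plasma. For surviving pairs (\ref{kin}) then gives $\sigma_0=1/(1+2e^{-\varepsilon\tau})$, where $\tau=\int\bar\Gamma\,dt$. For regeneration in a thin plasma it gives $\sigma_0=1/3-2\varepsilon/9$. Table 1 lists the values of $\alpha$ that follow from (\ref{transfer}) and (\ref{eps}).

\begin{center}
{\bf Table 1}

\vspace{3mm}
{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & & \multicolumn{3}{c|}{surviving, $\tau=2$} & regenerated, $\tau\ll1$\\ \cline{3-6}
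$v$ & $\varepsilon$ & from $\chi_{c1}$ & from $\chi_{c2}$ & inclusive, $f_1=f_2=0.06$ & from $\chi_{c2}$\\ \hline
0.5 & 0.125 & $-0.032$ & $-0.045$ & $-0.005$ & $0.022$\\
0.7 & 0.255 & $-0.067$ & $-0.092$ & $-0.010$ & $0.045$\\
0.9 & 0.455 & $-0.119$ & $-0.164$ & $-0.018$ & $0.082$\\
$\to1$ & 0.600 & $-0.155$ & $-0.213$ & $-0.023$ & $0.109$\\ \hline
\end{tabular}}
\end{center}

These numbers are only illustrative. At realistic coupling the logarithm is not large, the $\chi_c$ is not narrow, and the flow of the plasma must be averaged over. For charm, $1/(mr)^2$ is not very small, so the spin-dependent mechanisms \cite{YY,CL,LL,BFMP} may compete with the present one. The same formulas apply to $\chi_b\to\Upsilon\gamma$, where the expansion is better justified.

The bounds do not depend on (\ref{eps}). If the feed-down fractions total at most $0.3$ and $R_\psi\ge1/3$, then (\ref{robust}) gives $\alpha<0.11$ for surviving pairs, for regenerated pairs, and for any mixture of the two. Under these conditions a spin-blind plasma cannot generate the value $0.35$--$0.4$.

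The mechanism has two direct tests. It leaves $\psi'$ unpolarized, since this state has no feed-down from $\chi_c$. For $J/\psi$ tagged by the decay photon, it gives $\Delta(\chi_{c2})/\Delta(\chi_{c1})=7/5$ whenever (\ref{transfer}) applies.

\vskip0.3cm
{\bf Conclusion.} A quark--gluon plasma polarizes $J/\psi$ already at leading order in the heavy quark expansion, by aligning the orbit of $\chi_c$. In a weakly coupled plasma the polarization along the relative velocity is longitudinal for surviving pairs and transverse for regenerated ones. To first order in the anisotropy it is given by (\ref{main}). For fast pairs we estimate about ten per cent in a photon-tagged sample and one per cent in the inclusive sample. Within the stated assumptions, a plasma-induced polarization exceeding the bounds (\ref{robust}) would require forces that act on the heavy quark spin.

\end{document}
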